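\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Minimal sofic shifts without finite generation:\\ an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Salo's theorem that some group $(F_4 \times F_2) \rtimes F_\infty$ has an infinite minimal sofic shift. The simulation theorem of the original proof is replaced by three linear equations, and Thompson's $V$ by the boundary action of $F_2$. The same method gives an infinite minimal subshift of finite type on another group that is not finitely generated, answering a question of Doucha, Melleray and Tsankov.
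\end{abstract}

\section{Introduction}

A countable group $G$ acts on the configurations $x \in A^G$ over a finite alphabet $A$ by $(gx)(h) = x(g^{-1}h)$. A closed invariant set of configurations is a \emph{subshift}. It is \emph{of finite type} (an \emph{SFT}) if finitely many local rules define it, \emph{sofic} if it is a continuous equivariant image of an SFT, and \emph{minimal} if all of its orbits are dense in it.

Doucha, Melleray and Tsankov \cite[Question~7.18]{DoMeTs25} asked whether minimality is compatible with these finiteness conditions when $G$ is not finitely generated.

\begin{question}
\label{q:SFT}
Can such a group have a nontrivial minimal SFT?
\end{question}

\begin{question}
\label{q:Sofic}
Can it at least have a nontrivial minimal sofic shift?
\end{question}

Salo \cite[Theorem~1]{Sa25} settled Question~\ref{q:Sofic} with the following theorem, in which $F_k$ denotes the free group of rank $k$. Our purpose is to prove it simply.

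\begin{theorem}[Salo]
\label{thm:Main}
Some semidirect product $(F_4 \times F_2) \rtimes F_\infty$ has an infinite minimal sofic shift.
\end{theorem}

The proof in \cite{Sa25}, the only earlier one we know of, gets soficity from the simulation theorem of Barbieri, Sablik and Salo \cite{BaSaSa21}, which runs Turing machines on grids built from paradoxical decompositions. It gets minimality from transitivity properties of Thompson's $V$, and also needs $V$ to be $2$-generated. The proof below uses the same semidirect products, but assumes only textbook facts about free groups. It also recovers the sharper \cite[Theorem~5]{Sa25}; see Theorem~\ref{thm:Precise}.

Here is the plan. We let $F_4$ act on the boundary $\partial F_2$ through an epimorphism $F_4 \to F_2$, and write down an SFT cover for this action on $F_4 \times F_2$ (Lemma~\ref{lem:Cover}). The free extension to the semidirect product is a product of copies of $\partial F_2$, on which $F_4$ acts through epimorphisms with incomparable kernels. Commutators of elements of these kernels move one coordinate at a time, and this gives minimality (Lemma~\ref{lem:Disjoint}).

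Question~\ref{q:SFT} was left open in \cite{Sa25}, and we are not aware of a later solution. With a different group, our argument answers it too.

\begin{theorem}
\label{thm:SFT}
There is a group $F_3 \rtimes H$, with $H \leq F_2 \times F_2$, that is not finitely generated and has an infinite minimal SFT.
\end{theorem}

This is proved in the last section, which is not needed for Theorem~\ref{thm:Main}.

\subsection{Motivation}

The questions come from the study of generic actions. Doucha \cite{Do24} showed that a countable group has a comeager conjugacy class of Cantor actions exactly when its so-called projectively isolated subshifts are dense. Without finite generation, these are precisely the minimal sofic shifts \cite{DoMeTs25}.

They are also natural within symbolic dynamics. Finitely many local rules involve only a finitely generated subgroup, so they leave its cosets independent of each other. Barbieri \cite{Ba23} showed that such rules can still force every orbit to be free. By Theorem~\ref{thm:SFT}, they can also force every orbit to be dense.

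\subsection{Sources of the ideas}

From \cite{Sa25} we take the groups of Theorem~\ref{thm:Main}, the use of an extra direct factor to gain soficity, and the reduction of minimality to disjointness of twisted copies of one system. Salo also singles out the boundary action, asking whether it has a minimal induction \cite[Question~3]{Sa25}. We induce a pullback of it instead, and so do not answer that question.

Lemma~\ref{lem:Cover} is a special case of the main theorem of \cite{BaSaSa21}. Our direct proof combines two old devices: a finitely generated fibre product inside a direct product, as in Mihailova's construction \cite{Mi58}, and the fact that differences can be prescribed freely along the edges of a tree, as in the Ornstein--Weiss factor map \cite{OrWe87}. The facts in Section~\ref{sec:Boundary} are classical. The commutator argument in Lemma~\ref{lem:Disjoint} is the one used to handle finite unions of algebraic sets over free groups \cite{BaMyRe99}.

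\section{Definitions}

Throughout, $F$ is the free group on $a, b$. Recall that it has trivial center and contains free groups of every countable rank.

A \emph{local rule} on $x \in A^G$ is a condition of the form
\[ (x(gd_1), \ldots, x(gd_n)) \in P \quad \text{for all } g \in G, \]
where $d_1, \ldots, d_n \in G$ and $P \subseteq A^n$. For example, if $N \leq G$ is finitely generated, then the condition that $x(gq) = x(g)$ for all $g \in G$ and $q \in N$ amounts to finitely many local rules, one for each generator $q$. A \emph{symbol map} applies a function between alphabets in every coordinate. The image of an SFT under a symbol map is sofic.

The \emph{pullback} of a subshift $X \subseteq A^F$ along an epimorphism $\pi : G \to F$ is the subshift $\{x \circ \pi : x \in X\} \subseteq A^G$. It is a copy of $X$ on which $g \in G$ acts as $\pi(g)$. Suppose $X$ is an SFT. Replacing each $d_i$ in its rules by a preimage in $G$ gives finitely many \emph{lifted rules}, and for $x \in A^F$ these hold for $x \circ \pi$ if and only if $x \in X$.

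\section{Pullbacks and SFT covers}

The lifted rules do not force a configuration to be of the form $x \circ \pi$. With an extra direct factor we can force this, even if $\ker \pi$ is not finitely generated.

\begin{lemma}
\label{lem:Cover}
Let $K$ be finitely generated, $\pi : K \to F$ an epimorphism, $X \subseteq A^F$ an SFT, and $C \cong F_2$. Then the pullback $Y$ of $X$ along $K \times C \to F$, $(k,h) \mapsto \pi(k)$, is the image of an SFT under a symbol map.
\end{lemma}

\begin{proof}
Identify $A$ with a finite cyclic group. As $C$ contains a free group of rank three, we may regard $F * \langle s \rangle$ as a subgroup of $C$, where $s$ is a new free generator. Let $Z$ be the set of pairs $(y, z)$ of configurations in $A^{K \times C}$ such that $y$ satisfies the lifted rules of $X$ and, for all $k, p \in K$ and $h, q \in C$,
\begin{align}
y(k, hq) &= y(k, h), \label{eq:1} \\
z(kp, h\pi(p)) &= z(k, h), \label{eq:2} \\
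z(k, hs) - z(k, h) &= y(k, h). \label{eq:3}
\end{align}
Equations \eqref{eq:1} and \eqref{eq:2} express invariance under the finitely generated subgroups $C$ and $\{(p, \pi(p)) : p \in K\}$, so $Z$ is an SFT over $A \times A$. We show that $(y, z) \mapsto y$ maps $Z$ onto $Y$.

Let $(y, z) \in Z$ and $p \in \ker \pi$. By \eqref{eq:2} we have $z(kp, h) = z(k, h)$ for all $k, h$, so by \eqref{eq:3} also $y(kp, h) = y(k, h)$. Together with \eqref{eq:1}, this says that $y(k, h) = x(\pi(k))$ for some $x \in A^F$. The lifted rules give $x \in X$, so $y \in Y$.

Conversely, let $y(k, h) = x(\pi(k))$ with $x \in X$. We need a $z$ satisfying \eqref{eq:2} and \eqref{eq:3}. By the normal form in $F * \langle s \rangle$, the conjugates $gsg^{-1}$, $g \in F$, freely generate a subgroup $M \leq C$. So there is a homomorphism $f : M \to A$ with $f(gsg^{-1}) = x(g)$. Extend it to a function on $C$ by $f(tm) = f(m)$, where $m \in M$ and $t$ runs over left coset representatives of $M$, including $1$. Then
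\[ f(h \cdot gsg^{-1}) = f(h) + x(g) \quad \text{for all } h \in C,\ g \in F. \]
Put $z(k, h) = f(h\pi(k)^{-1})$. Now \eqref{eq:2} is immediate, and \eqref{eq:3} holds because, with $g = \pi(k)$,
\[ z(k, hs) = f(hg^{-1} \cdot gsg^{-1}) = f(hg^{-1}) + x(g) = z(k, h) + y(k, h). \qedhere \]
\end{proof}

\section{The boundary action}
\label{sec:Boundary}

The \emph{boundary} $\partial F$ is the Cantor set of right-infinite reduced words over $S = \{a^{\pm 1}, b^{\pm 1}\}$. The group $F$ acts on it by concatenation and cancellation.

\begin{lemma}
\label{lem:Boundary}
The action $F \curvearrowright \partial F$ is isomorphic to an SFT.
\end{lemma}

\begin{proof}
View $x \in S^F$ as placing an arrow from each vertex $g$ of the Cayley tree to its neighbor $g\,x(g)$. Consider the SFT in which every edge carries exactly one arrow. Pointing all arrows towards $\xi \in \partial F$, that is, letting $x(g)$ be the first letter of $g^{-1}\xi$, gives a continuous equivariant injection of $\partial F$ into this SFT. It is onto. Indeed, in any valid configuration, following the arrows from $1$ traces a ray without backtracking. Since only one arrow leaves each vertex, induction on the distance to the ray shows that all other arrows point towards the ray.
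\end{proof}

From now on we identify $\partial F$ with this SFT.

\begin{lemma}
\label{lem:Normal}
Let $M, N$ be nontrivial normal subgroups of $F$. Then $N$ acts minimally on $\partial F$, and $[M, N] \neq 1$.
\end{lemma}

\begin{proof}
For every nonempty reduced word $u$, the group $N$ contains a reduced word of the form $u \cdots u^{-1}$. To see this, take a nonempty reduced word $n \in N$ and consider $u e n e^{-1} u^{-1}$ for $e \in S$. Cancellation in $ue$, in $en$ and in $ne^{-1}$ each rules out one letter $e$, and there are four letters.

Given $\xi \in \partial F$ and a nonempty open $U \subseteq \partial F$, choose $u$ which is not a prefix of $\xi$, and such that every point beginning with $u$ lies in $U$. When $u \cdots u^{-1} \in N$ is applied to $\xi$, the suffix $u^{-1}$ is not entirely cancelled, so the result lies in $U$.

Finally, take reduced words $g = a \cdots a^{-1} \in M$ and $h = b \cdots b^{-1} \in N$. Then $gh$ begins with $a$ and $hg$ begins with $b$, so $gh \neq hg$.
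\end{proof}

\section{Free extension}

Let $L \leq G$, and let $Y \subseteq A^L$ be a subshift. For $y \in A^G$ and $g \in G$, define $y_g \in A^L$ by $y_g(\ell) = y(g\ell)$. The \emph{free extension} of $Y$ to $G$ is the subshift
\[ Y^{\uparrow} = \{ y \in A^G : y_g \in Y \text{ for all } g \in G \}. \]
The following is standard; compare \cite{DoMeTs25,Sa25}.

\begin{lemma}
\label{lem:Extension}
Let $T$ be a set of left coset representatives of $L$ in $G$.
\begin{enumerate}
\item The map $y \mapsto (y_t)_{t \in T}$ is a homeomorphism $Y^{\uparrow} \to Y^T$. If $K \leq L$ is normal in $G$, then $k \in K$ acts in coordinate $t$ as $t^{-1}kt$.
\item If $Y$ is an SFT, or the image of one under a symbol map, then so is $Y^{\uparrow}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y_{t\ell} = \ell^{-1}y_t$ for $\ell \in L$, it is enough to require $y_t \in Y$ for $t \in T$. The cosets $tL$ partition $G$, which gives the homeomorphism. Moreover
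\[ (ky)_t(\ell) = y(k^{-1}t\ell) = y_t(t^{-1}k^{-1}t\ell) = ((t^{-1}kt)y_t)(\ell). \]
Local rules that define an SFT $Z$ on $L$ define $Z^{\uparrow}$ when read on $G$. If a symbol map sends $Z$ onto $Y$, then it sends $Z^{\uparrow} \cong Z^T$ onto $Y^{\uparrow} \cong Y^T$.
\end{proof}

\section{Disjointness of pullbacks}

\begin{lemma}
\label{lem:Disjoint}
Let $\pi_i : K \to F$, $i \in I$, be epimorphisms such that $\pi_i(\ker \pi_j) \neq 1$ whenever $i \neq j$. Then the action $k \cdot (\xi_i)_i = (\pi_i(k)\xi_i)_i$ of $K$ on $(\partial F)^I$ is minimal.
\end{lemma}

\begin{proof}
A basic open set restricts only finitely many coordinates, so we may assume $I$ is finite. Fix $i$, and note that $\pi_i$ maps normal subgroups to normal subgroups. If $M$ is normal in $K$ and $\pi_i(M) \neq 1$, then for $j \neq i$ Lemma~\ref{lem:Normal} gives
\[ \pi_i(M \cap \ker \pi_j) \supseteq [\pi_i(M), \pi_i(\ker \pi_j)] \neq 1. \]
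Starting from $M = K$ and intersecting with one kernel at a time, we find that $M_i = \bigcap_{j \neq i} \ker \pi_j$ has $\pi_i(M_i) \neq 1$. So $M_i$ acts minimally on coordinate $i$, by Lemma~\ref{lem:Normal}, and it fixes all other coordinates. We can therefore move any point into any product of nonempty open sets, one coordinate at a time.
\end{proof}

\section{A minimal sofic shift on $(F_4 \times F_2) \rtimes F_\infty$}

Let $\bar F = \{\bar g : g \in F\}$ be a second copy of $F$, let $K = F * \bar F \cong F_4$, and let $C \cong F_2$. Define $\psi : F \to \Aut(K \times C)$ by letting $\psi_w$ fix $F$ and $C$ pointwise and setting $\psi_w(\bar g) = \overline{wgw^{-1}}$.

\begin{theorem}
\label{thm:Precise}
There is a sofic shift $Y$ on $K \times C$, with $C$ acting trivially, such that for every $D \leq F$ the free extension of $Y$ to $(K \times C) \rtimes_\psi D$ is an infinite sofic shift on which $K$ acts minimally.
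\end{theorem}

\begin{proof}
Define $\pi : K \to F$ by $\pi(g) = \pi(\bar g) = g$, and let $Y$ be the pullback of $\partial F$ along $(k, h) \mapsto \pi(k)$. By Lemmas~\ref{lem:Cover}, \ref{lem:Boundary} and~\ref{lem:Extension}, both $Y$ and $Y^{\uparrow}$ are sofic.

Use the complement $D$ as the set of coset representatives. By Lemma~\ref{lem:Extension}, $Y^{\uparrow}$ is the infinite space $(\partial F)^D$, and $K$ acts in coordinate $w$ through the epimorphism $\pi_w = \pi \circ \psi_w^{-1}|_K$. Explicitly,
\[ \pi_w(g) = g, \qquad \pi_w(\bar g) = w^{-1}gw \qquad (g \in F). \]
Let $v \neq w$. Since $F$ has trivial center, $v^{-1}gv \neq w^{-1}gw$ for some $g \in F$. Then $\bar g \cdot (w^{-1}gw)^{-1} \in K$ lies in $\ker \pi_w$ but not in $\ker \pi_v$. By Lemma~\ref{lem:Disjoint}, $K$ acts minimally.
\end{proof}

Taking $D \cong F_\infty$ proves Theorem~\ref{thm:Main}. Taking $D = F$ gives \cite[Theorem~5]{Sa25}.

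\section{A minimal SFT}

A cover was needed above because $\ker \pi$ is not finitely generated. When the kernel is finitely generated, the pullback of an SFT is itself an SFT, defined by invariance under the kernel together with the lifted rules. This well-known remark (see for instance \cite[Section~3.3]{Bi24}) now takes the place of Lemma~\ref{lem:Cover}.

\begin{proof}[Proof of Theorem~\ref{thm:SFT}]
Choose a normal subgroup $R$ of $F$ such that $F/R$ is not finitely presented, for example $F/R \cong \Z \wr \Z$ \cite{Ba61}. Let
\[ H = \{(u, v) \in F \times F : uR = vR\}. \]
If pairs $(u_i, v_i)$ generate $H$, then the two entries of every element of $H$ agree modulo the normal closure of the elements $u_i^{-1}v_i \in R$. As $\{1\} \times R \leq H$, this normal closure is $R$. Hence $H$ is not finitely generated.

Now let $K = F * \langle c \rangle \cong F_3$, and let $(u, v) \in H$ act on $K$ by fixing $F$ pointwise and sending $c$ to $u^{-1}cv$. This is a left action by automorphisms. The group $G = K \rtimes H$ maps onto $H$, so it is not finitely generated.

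Let $\Delta = \{(u, u) : u \in F\}$ and $L = K \rtimes \Delta$. The retraction $K \to F$ that kills $c$ is $\Delta$-invariant, so it extends to an epimorphism $\pi : L \to F$ that kills $\Delta$. Its kernel is generated by $\Delta$ and the elements $u^{-1}cu$, $u \in F$. The latter are the $\Delta$-conjugates of $c$, so $\ker \pi$ is generated by $c$, $(a, a)$ and $(b, b)$. Thus the pullback $Y$ of $\partial F$ along $\pi$ is an SFT, and so is its free extension $Y^{\uparrow}$ to $G$.

The elements $(1, r) \in H$, $r \in R$, represent the left cosets of $L$ in $G$. By Lemma~\ref{lem:Extension}, $Y^{\uparrow}$ is the infinite space $(\partial F)^R$, and $K$ acts in coordinate $r$ through the retraction $\pi_r : K \to F$ with $\pi_r(c) = r^{-1}$. For $r' \neq r$, the element $cr \in K$ lies in $\ker \pi_r$ but not in $\ker \pi_{r'}$. By Lemma~\ref{lem:Disjoint}, $K$ acts minimally on $Y^{\uparrow}$, and hence so does $G$.
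\end{proof}

\begin{thebibliography}{10}

\bibitem{Ba23}
S.~Barbieri.
Aperiodic subshifts of finite type on groups which are not finitely generated.
\emph{Proc. Amer. Math. Soc.} 151, 2023.

\bibitem{BaSaSa21}
S.~Barbieri, M.~Sablik and V.~Salo.
Self-simulable groups.
arXiv:2104.05141.

\bibitem{Ba61}
G.~Baumslag.
Wreath products and finitely presented groups.
\emph{Math. Z.} 75:22--28, 1961.

\bibitem{BaMyRe99}
G.~Baumslag, A.~Myasnikov and V.~Remeslennikov.
Algebraic geometry over groups I. Algebraic sets and ideal theory.
\emph{J. Algebra} 219:16--79, 1999.

\bibitem{Bi24}
N.~Bitar.
Realizability of subgroups by subshifts of finite type.
arXiv:2406.04132.

\bibitem{Do24}
M.~Doucha.
Strong topological Rokhlin property, shadowing, and symbolic dynamics of countable groups.
arXiv:2211.08145.

\bibitem{DoMeTs25}
M.~Doucha, J.~Melleray and T.~Tsankov.
Dense and comeager conjugacy classes in zero-dimensional dynamics.
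arXiv:2507.05474. Question number as cited in \cite{Sa25}.

\bibitem{Mi58}
K.~A. Mihailova.
The occurrence problem for direct products of groups.
\emph{Dokl. Akad. Nauk SSSR} 119:1103--1105, 1958.

\bibitem{OrWe87}
D.~Ornstein and B.~Weiss.
Entropy and isomorphism theorems for actions of amenable groups.
\emph{J. Analyse Math.} 48:1--141, 1987.

\bibitem{Sa25}
V.~Salo.
Minimal sofic shift on a group that is not finitely-generated.
arXiv:2507.06599.

\end{thebibliography}

\end{document}
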